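\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,theorem}

\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\even{{\rm even}}
\def\odd{{\rm odd}}
\def\ndeg{{\rm ndeg}}
\def\VI{{{}^\infty V}}
\def\T{{\mathcal T}}
\let\la=\langle \let\ra=\rangle

\begin{document}

\begin{center}
{\bf POLYNOMIAL MATRICES AND THE GROUP PRESERVING\\ A BILINEAR FORM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof, valid over every field, of Szechtman's
structure theorem for the isometry group of a bilinear form.
\end{abstract}

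\section{Introduction}

Fix a field $F$, a finite dimensional $F$-vector space $V$ and a bilinear
form on $V$, subject to no symmetry or non-degeneracy condition. Our purpose
is to give a short proof of the structure theorem for its isometry group
$G=G(V)$.

This theorem is due to F. Szechtman \cite{Sz}, who presents it as the outcome
of joint work with D. \DJ okovi\'c. The companion paper \cite{Dj} treats
algebraically closed fields of characteristic not 2. The Lie algebra of $G$
was later computed from canonical forms by F. De Ter\'an and F. Dopico
\cite{DD} over $\mathbb C$, and by A. Edelman and S. Jeong \cite{EJ} over
$\mathbb R$ and $\mathbb C$. Special degenerate forms are worked out in
\cite{ACS,MS}. Our comparisons are with \cite{Sz}, which has the only proof of
the general theorem known to us.

The starting point is P. Gabriel's decomposition
$$
V=V_\odd\perp V_\even\perp V_\ndeg .
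$$
The last summand is non-degenerate, and the other two collect the degenerate
indecomposable blocks of odd and of even size. Say that $V_\odd$ has $m_i$
blocks of size $2s_i+1$, where $s_1>\cdots>s_t$. The theorem states that
$$
G=K\rtimes\big(G(V_\even)\times G(V_\ndeg)\times(U\rtimes E)\big),
\qquad E\cong\prod_{1\le i\le t}\GL_{m_i}(F),
$$
where $K$ is unipotent of class $\le2$, $U$ is unipotent of class $t-1$, and
$$
\dim K=(m_1+\cdots+m_t)\dim(V/V_\infty),\qquad
\dim U=\sum_{i<j}(s_i-s_j+1)m_im_j .
$$
Here $V_\infty$ is a canonical totally isotropic subspace of $V$. Moreover,
$U$ is isomorphic to a canonical section $N/G[V_\infty]$ of $G$, and this
section has a canonical $G$-invariant central series whose factors are
explicit irreducible $FG$-modules. These assertions are Theorems 4.4, 6.2,
6.10, 6.20, 6.22, 7.1 and 10.21 and Lemmas 10.2 and 10.4 of \cite{Sz}. We
prove all of them, quoting only the existence of Gabriel's decomposition. The
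internal structure of the factor $G(V_\ndeg)$, studied in \cite[\S9]{Sz}, is
a separate matter that we do not take up.

Section 2 fixes the notation. In section 3 we realize $V_\odd$ on a space of
polynomials and its dual, and prove three lemmas.

The decomposition of $G$ is obtained in section 4. Every isometry is block
triangular, and its block diagonal part is again an isometry (Theorem
\ref{split}). The group $U\rtimes E$ turns out to consist of the invertible
polynomial matrices whose $(l,i)$ block has degree at most $s_i-s_l$ (Theorem
\ref{H}). Thus $\dim U$ is a count of coefficients.

Section 5 reads the central series from these matrices: there is one factor
for each coefficient of each block below the diagonal (Theorem \ref{main}).
In \cite{Sz} the order is the opposite. There $U$ is given by generators, a
generation theorem is proved along a double filtration, the factors are
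identified by comparing dimensions, and the decomposition of $G$ comes last.
The polynomial description makes the generation theorem and the dimension
estimates unnecessary.

Section 6 deals with $K$. One of its defining equations is a recursion on
the degree, and the others are linearly independent linear equations (Theorem
\ref{K}). This replaces the two-sided dimension bounds and the case analysis
over indecomposable summands in \cite[\S10]{Sz}.

Several ingredients are borrowed. The invariant subspaces come from \cite{DS}
and \cite{Sz}. The subgroups of section 5, the equations for $K$ and the
homogeneous form of our recursion are in \cite{Sz}, and the pairing argument
of Theorem \ref{H} resembles the one used there for $V_\even$. Polynomial
models of Kronecker blocks are classical; for skew-symmetric pencils see
\cite{Za}, and \cite{Ku} for the automorphisms of a single block. Invertible
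polynomial matrices with degree bounds as above are familiar in systems
theory \cite{FW}, and as automorphisms of vector bundles on the projective
line. Our contribution is the short derivation from these ingredients.

\section{Generalities}

We write $\la v,w\ra$ for the form. The symbol $\perp$ denotes a direct sum
whose summands are orthogonal on both sides. A {\em Gabriel block} of size
$r\ge1$ is a bilinear space with a basis $e_1,\dots,e_r$ such that
$\la e_{n+1},e_n\ra=1$ for $1\le n<r$, all other products of basis vectors
being 0.

\begin{thm}
(Gabriel \cite{Ga}; see \cite{DS} for this formulation.) Every finite
dimensional bilinear space over a field is an orthogonal direct sum of Gabriel
blocks and a non-degenerate space.
\end{thm}

Choose such a decomposition, and let $V_\odd$, $V_\even$, $V_\ndeg$, $t$,
$s_i$ and $m_i$ be as in the introduction. Put
$$
W=V_\even\perp V_\ndeg,\qquad m=m_1+\cdots+m_t .
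$$
An isometry of a summand is extended by the identity on the other summands.

\begin{notn}
If $X$ is a $G$-invariant subspace of $V$, or a quotient of two such
subspaces, then $G[X]$ is the kernel of the action of $G$ on $X$. The space of
$p\times q$ matrices over $F$ is $F^{p\times q}$.
\end{notn}

For a subspace $X$ of $V$ put $L(X)=\{v\mid\la v,X\ra=0\}$ and
$R(X)=\{v\mid\la X,v\ra=0\}$. The iterates $L^2$ and $R^2$ preserve
inclusions, so
$$
L_k=L^{2k+2}(0),\qquad R_k=R^{2k+2}(0)\qquad(k\ge-1)
$$
are increasing chains. Call their unions $L_\infty$ and $R_\infty$. For
$k\ge0$ we have $L_k=L^{2k+1}(V)$ and $R_k=R^{2k+1}(V)$.

\begin{defn}
Consider the $G$-invariant subspaces
$$
V_\infty=L_\infty\cap R_\infty,\qquad \VI=L(L_\infty)+R(R_\infty),\qquad
V(i)=\sum_{0\le k\le s_i}L_k\cap R_{s_i-k},
$$
where $1\le i\le t$, and set $V(i)=0$ for $i>t$. Let
$$
K=G[V_\infty]\cap G[\VI/V_\infty].
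$$
\end{defn}

Each of the groups $U$ and $K$ will be parametrized by an affine space, through
a polynomial map with polynomial inverse which remains valid over every
extension of $F$. Its {\em dimension} is that of the affine space.

\section{Lemmata}

Write a row vector $f\in F[x]^m$ as $(f_1,\dots,f_t)$ with $f_i\in F[x]^{m_i}$.
With the convention $\deg0=-\infty$, let
$$
P=\{f\mid\deg f_i\le s_i\text{ for all }i\},\qquad
B=\{f\mid\deg f_i<s_i\text{ for all }i\},\qquad A=P^* .
$$
Then $B\subseteq P=C\oplus xB$, where $C$ is the space of constant rows. Both
$P$ and $B$ have bases of {\em monomials} $x^k\epsilon$, with $\epsilon$ a
unit row. Define a form on $A\oplus B$ by making $A$ and $B$ totally isotropic
and setting
\begin{equation}\label{form}
\la b,a\ra=a(b),\qquad \la a,b\ra=a(xb)\qquad(a\in A,\ b\in B).
\end{equation}
Given a unit row $\epsilon$ in the $i$-th group of coordinates, let
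$e_{2k}=x^{k-1}\epsilon$ for $1\le k\le s_i$, and let $e_{2k+1}\in A$ take the
coefficient of $x^k\epsilon$ for $0\le k\le s_i$. By (\ref{form}) these vectors
span a Gabriel block of size $2s_i+1$, and different $\epsilon$ give
orthogonal blocks. We may therefore identify
$$
V_\odd=A\oplus B .
$$

\begin{notn}
For a column $c\in F^{m_i}$, let $a_{i,k}(c)\in A$ send $f$ to the coefficient
of $x^k$ in $f_ic$. These functionals form a subspace $A_{i,k}$, which is a
copy of $F^{m_i}$ if $0\le k\le s_i$ and is 0 otherwise. We put
$A_i=\bigoplus_kA_{i,k}$, so that $A=\bigoplus_iA_i$.
\end{notn}

\begin{lem}\label{inv}
(a) $V_\infty=A$ and $\VI=A\oplus W$. The subspaces $A\oplus V_\even$ and
$A\oplus V_\ndeg$ are also $G$-invariant.

(b) $L_k\cap A=\bigoplus_i\bigoplus_{d\le k}A_{i,d}$.

(c) $V(i)=A_i\oplus\cdots\oplus A_t$. For $0\le k\le s_i$, the spaces
$L_k\cap R_{s_i-k}$ and $A_{i,k}$ have the same image in $V(i)/V(i+1)$. This
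image is thus an $FG$-module, which we call $S^i_k$.
\end{lem}

\begin{pf}
The iterates of $L$ and $R$ on 0 can be computed in each orthogonal summand
separately. In $V_\ndeg$ we have $L_k=R_k=0$. In a Gabriel block of size $r$,
the span of $\{e_n\mid n\in I\}$ is sent by $L$ to the span of
$\{e_n\mid n-1\notin I\}$, and by $R$ to that of $\{e_n\mid n+1\notin I\}$.
So in this block, omitting indices out of range,
$$
L_k={\rm span}(e_1,e_3,\dots,e_{2k+1}),\qquad
R_k={\rm span}(e_r,e_{r-2},\dots,e_{r-2k}),
$$
while $L(L_\infty)=L_\infty$ and $R(R_\infty)=R_\infty$. Here $L_\infty$ and
$R_\infty$ are equal if $r$ is odd and complementary if $r$ is even. Summing
over the summands gives (b) and (a), the last two subspaces in (a) being
$L_\infty+R_\infty$ and $L(L_\infty)\cap R(R_\infty)$.

It also shows that $L_k\cap R_{s_i-k}$ is the sum of the $A_{l,d}$ with
$k+s_l-s_i\le d\le k$. There is no such $d$ if $l<i$; only $d=k$ qualifies if
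$l=i$; and $d=k$ still qualifies if $l>i$. This gives (c).
\end{pf}

The next two lemmas are needed only for $K$.

\begin{lem}\label{chain}
Let $s\ge1$. The sequences $(w_1,\dots,w_s)\in W^s$ satisfying
$$
\la w_{k+1},w\ra=\la w,w_k\ra\qquad(w\in W,\ 1\le k<s)
$$
form a space of dimension $\dim W$.
\end{lem}

\begin{pf}
They form the kernel of a linear map $W^s\to(W^*)^{s-1}$, and we must show
that this map is onto. Suppose $(u_1,\dots,u_{s-1})\in W^{s-1}$ annihilates
its image, that is, $\sum_k(\la w_{k+1},u_k\ra-\la u_k,w_k\ra)=0$ for all
$w_1,\dots,w_s\in W$. With $u_0=u_s=0$, this says that
$$
\la u_k,v\ra=\la v,u_{k-1}\ra\qquad(1\le k\le s)
$$
for all $v\in W$, and hence for all $v\in V$. Consequently, for any subspace
$X$, the inclusion $u_{k-1}\in X$ implies $u_k\in L^2(X)$, and $u_k\in X$
implies $u_{k-1}\in R^2(X)$. Starting from $u_0=0$ and from $u_s=0$ we find
that every $u_k$ lies in $L_\infty\cap R_\infty\cap W=A\cap W=0$.
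\end{pf}

\begin{lem}\label{rec}
Let $\psi$ be a bilinear form on $B$. Every bilinear map $B\times C\to F$ has
a unique bilinear extension $\zeta:B\times P\to F$ such that
$$
\zeta(b_1,xb_2)+\zeta(b_2,b_1)=\psi(b_1,b_2)\qquad(b_1,b_2\in B).
$$
\end{lem}

\begin{pf}
It is enough to impose the equation on monomials. Each non-constant monomial
of $P$ is $xb_2$ for a unique monomial $b_2$ of $B$. So there is exactly one
equation for each unknown value $\zeta(b_1,xb_2)$. It expresses that value
through $\zeta(b_2,b_1)$, whose arguments have smaller total degree. The
equations are therefore a recursive definition of $\zeta$.
\end{pf}

\section{The split extension $1\to K\to G\to G/K\to1$}

\begin{defn}
Let $H$ be the group of isometries of $V_\odd$ that preserve $B$. Let $\T$ be
the algebra of block matrices $\Theta=(\Theta_{li})_{1\le l,i\le t}$ over
$F[x]$, with $\Theta_{li}$ of size $m_l\times m_i$, such that
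$$
\deg\Theta_{li}\le s_i-s_l .
$$
The coefficient of $x^d$ in $\Theta_{li}$ is denoted by $\Theta^{(d)}_{li}$.
\end{defn}

Right multiplication by an element of $\T$ preserves $P$ and $B$.

\begin{thm}\label{H}
The unit group $\T^\times$ is isomorphic to $H$ via $\Theta\mapsto h$, where
\begin{equation}\label{hh}
(ha)(f)=a(f\Theta),\qquad hb=b\,\Theta^{-1}\qquad(a\in A,\ f\in P,\ b\in B).
\end{equation}
\end{thm}

\begin{pf}
Elements of $H$ preserve $A=V_\infty$ as well as $B$. A linear automorphism
$h$ of $A\oplus B$ preserving both summands has the form $ha=a\circ\theta$,
$hb=\beta b$, with $\theta\in\GL(P)$ and $\beta\in\GL(B)$. By (\ref{form}), it
is an isometry if and only if $\theta(\beta b)=b$ and $\theta(x\,\beta b)=xb$
for all $b\in B$. Equivalently,
\begin{equation}\label{comm}
\theta|_B=\beta^{-1},\qquad\theta(xb)=x\,\theta(b)\quad(b\in B).
\end{equation}
Hence (\ref{hh}) defines a homomorphism $\T^\times\to H$. It is injective
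because $P$ contains the unit rows.

Conversely, assume (\ref{comm}), and let $\Theta$ be the matrix with
$\epsilon\Theta=\theta(\epsilon)$ for every unit row $\epsilon$. Then
$\theta(x^k\epsilon)=x^k\epsilon\Theta$ for every monomial of $P$. For
$\epsilon$ in the $l$-th group of coordinates, the condition
$x^{s_l}\epsilon\Theta\in P$ is the degree bound defining $\T$. So
$\Theta\in\T$, and the same argument applied to $h^{-1}$ supplies its inverse.
\end{pf}

As $s_1>\cdots>s_t$, the matrices in $\T$ are block lower triangular with
constant diagonal blocks. The strictly lower ones form a nilpotent ideal, so
the units are the matrices whose diagonal blocks are invertible.

\begin{defn}
Let $E$ and $U$ be the subgroups of $H$ corresponding to the block diagonal
and to the block unitriangular matrices in $\T^\times$. Thus
$E=E_1\times\cdots\times E_t$, with $E_i\cong\GL_{m_i}(F)$.
\end{defn}

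\begin{thm}\label{split}
We have $H=U\rtimes E$, $\ G=G[V_\infty]\rtimes H$ and
$$
G[V_\infty]=K\rtimes\big(G(V_\even)\times G(V_\ndeg)\big),
$$
$$
G=K\rtimes\big(G(V_\even)\times G(V_\ndeg)\times(U\rtimes E)\big).
$$
The group $U$ is unipotent of dimension $\sum_{i<j}(s_i-s_j+1)m_im_j$. If
$t\ge1$, its nilpotency class is $t-1$.
\end{thm}

\begin{pf}
By Lemma \ref{inv}(a), each $g\in G$ is block upper triangular relative to
$V=A\oplus W\oplus B$, and its middle diagonal block preserves $V_\even$ and
$V_\ndeg$. Let $\bar g$ be the block diagonal part of $g$. Since $A$ is
orthogonal to $A\oplus W$ on both sides,
$$
\la\bar ga,\bar gb\ra=\la ga,gb\ra,\quad
\la\bar gb,\bar ga\ra=\la gb,ga\ra,\quad
\la\bar gw,\bar gw'\ra=\la gw,gw'\ra
$$
for $a\in A$, $b\in B$ and $w,w'\in W$. The form vanishes on all other pairs
of summands, so $\bar g$ is an isometry. Thus $g\mapsto\bar g$ is a
homomorphism of $G$ onto its subgroup $G(V_\even)\times G(V_\ndeg)\times H$,
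and is the identity on that subgroup. By Theorem \ref{H}, $H$ acts faithfully
on $A$. Hence $g\in G[V_\infty]$ exactly when the $H$-component of $\bar g$ is
1, and $g\in K$ exactly when $\bar g=1$. Together with $H=U\rtimes E$, which is
clear in $\T^\times$, this gives the decompositions.

By (\ref{hh}), $U$ is unipotent. Its parameters are the entries of the
$\Theta^{(d)}_{ji}$ with $i<j$ and $0\le d\le s_i-s_j$, which gives its
dimension. Being block unitriangular with $t$ diagonal blocks, it has class at
most $t-1$. Choosing one coordinate in each block and using constant entries
embeds in $U$ the full $t\times t$ unitriangular group over $F$, whose class
is $t-1$.
\end{pf}

\begin{note}
These are the groups $E$ and $U$ of \cite{Sz}, where $B$ is called
$V_\odd^\dag$. Under (\ref{hh}), the generator $g^{i,i+j,p,q}_{2k+1,y}$ used
there is the elementary matrix with entry $yx^k$ in position $(q,p)$ of block
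$(i+j,i)$, and the remaining generators rescale one coordinate. Row reduction
shows that those with $j\ge1$ generate our $U$ and the others our $E$.
\end{note}

\begin{note}
The same computation yields $G(V_\even)$, as in \cite[Theorem 8.5]{Sz}. If the
even blocks have sizes $2r_1,\dots,2r_n$, then $V_\even$ is given by
(\ref{form}) with both $P$ and $B$ replaced by $Q=\bigoplus_iF[x]/(x^{r_i})$.
In this space $L_\infty=Q^*$ and $R_\infty=Q$ are invariant. So (\ref{comm})
identifies $G(V_\even)$ with the centralizer in $\GL(Q)$ of the nilpotent
operator $x$, whose Jordan blocks have sizes $r_1,\dots,r_n$.
\end{note}

\section{A $G$-invariant central series for $N/G[V_\infty]$}

In this section $t\ge1$.

\begin{defn}
For $1\le i\le t$, $j\ge1$ and $k\ge0$, let
$$
N_j=\bigcap_lG[V(l)/V(l+j)],\qquad N=N_1,\qquad
M_k=N\cap G[L_{k-1}\cap V_\infty],
$$
$$
N_{j,k}=(N_j\cap M_k)N_{j+1},
$$
$$
N_{i,j,k}=\{g\in N_{j,k}\mid(g-1)(L_k\cap V(l))\subseteq V(l+j+1)
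\text{ for all }l\ne i\}.
$$
Let $I(j,k)$ be the set of $i$ with $1\le i\le t-j$ and $k\le s_i-s_{i+j}$.
\end{defn}

These subsets of $G$ are defined through the operators $L$ and $R$, so they are
canonical and stable under conjugation. We now translate them into matrices.

For $g\in G$, let $\Theta=\Theta(g)\in\T^\times$ correspond to the
$H$-component of $\bar g$. The map $g\mapsto\Theta(g)$ is an epimorphism with
kernel $G[V_\infty]$. Taking the coefficient of $x^k$ in
$(f\Theta)_ic=\sum_lf_l\Theta_{li}c$ gives
\begin{equation}\label{act}
g\,a_{i,k}(c)=\sum_{l\ge i}\ \sum_{0\le d\le k}
a_{l,k-d}\big(\Theta^{(d)}_{li}c\big)\qquad(0\le k\le s_i).
\end{equation}
In particular, $g$ acts on $S^i_k\cong F^{m_i}$ as the matrix $\Theta_{ii}$.

\begin{lem}\label{dict}
Let $g\in G$ and $\Delta=\Theta(g)-1$.

(a) $g\in N_j$ if and only if $\Delta_{li}=0$ whenever $l-i<j$. The map
$g\mapsto(\Delta_{l+j,l})_l$ is a homomorphism from $N_j$, with kernel
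$N_{j+1}$, onto the additive group of all $j$-th subdiagonals of matrices
in $\T$.

(b) $N_{j,k}$ consists of the $g\in N_j$ such that $x^k$ divides every
$\Delta_{l+j,l}$.

(c) $N_{i,j,k}$ consists of the $g\in N_{j,k}$ such that $x^{k+1}$ divides
$\Delta_{l+j,l}$ for every $l\ne i$.
\end{lem}

\begin{pf}
Formula (\ref{act}) also holds with $g-1$ and $\Delta$ in place of $g$ and
$\Theta$, and its term in $A_{l,0}$ is then $a_{l,0}(\Delta^{(k)}_{li}c)$. By
Lemma \ref{inv}(b) and the bound $\deg\Delta_{li}\le s_i$, we get for all $k$
\begin{equation}\label{div}
(g-1)(L_k\cap A_i)\text{ has zero component in }A_l
\iff x^{k+1}\text{ divides }\Delta_{li}.
\end{equation}

For large $k$ this describes $N_j$ as stated. The rest of (a) follows from
$(1+\Delta)(1+\Delta')=1+\Delta+\Delta'+\Delta\Delta'$, since for two elements
of $N_j$ the last term vanishes on the $j$-th subdiagonal.

By (\ref{div}), $M_k$ consists of the $g\in N$ such that $x^k$ divides
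$\Delta$. So the homomorphism in (a) maps $N_j\cap M_k$ onto the subdiagonals
divisible by $x^k$, which proves (b).

For $g\in N_j$, the inclusion $(g-1)(L_k\cap V(l))\subseteq V(l+j+1)$ says
only that $(g-1)(L_k\cap A_l)$ has zero component in $A_{l+j}$. Thus
(\ref{div}) gives (c).
\end{pf}

In particular $N_{j,0}=N_j$ and $N_{j,s_1+1}=N_{j+1}$. Ordered
lexicographically, the $N_{j,k}$ therefore descend from $N$ to
$N_t=G[V_\infty]$.

\begin{thm}\label{main}
We have $G=N\rtimes E$ and $N=G[V_\infty]\rtimes U$. For $j\ge1$ and $k\ge0$
the following hold.

(1) $N_{j,k}/N_{j,k+1}$ is the direct product of the groups
$N_{i,j,k}/N_{j,k+1}$, $i\in I(j,k)$.

(2) For $i\in I(j,k)$, the map $g\mapsto g-1$ induces a $G$-equivariant
isomorphism
$$
N_{i,j,k}/N_{j,k+1}\cong\Hom_F(S^i_k,S^{i+j}_0),
$$
which makes the left hand side an $FG$-module.

(3) This module is irreducible of dimension $m_im_{i+j}$. It is isomorphic to
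$F^{m_{i+j}\times m_i}$, where $N$ and the $E_l$ with $l\ne i,i+j$ act
trivially, and $(X,Y)\in E_{i+j}\times E_i$ acts by $T\mapsto XTY^{-1}$.

Consequently, refining the series $(N_{j,k})$ by removing the factors in (1)
in increasing order of $i$ yields a canonical $G$-invariant descending central
series for $N/G[V_\infty]$ whose non-trivial factors are irreducible
$FG$-modules. The isomorphism type of a factor depends only on $(i,j)$, and
each pair with $1\le i<i+j\le t$ occurs exactly $s_i-s_{i+j}+1$ times.
\end{thm}

\begin{pf}
By Lemma \ref{dict}(a), $g\in N$ exactly when $\Theta(g)$ is block
unitriangular. So the two decompositions follow from Theorem \ref{split}.

By Lemma \ref{dict} and the degree bounds in $\T$, the map
$$
N_{j,k}\to\bigoplus_{i\in I(j,k)}F^{m_{i+j}\times m_i},\qquad
g\mapsto\big(\Theta^{(k)}_{i+j,i}\big)_i ,
$$
is an epimorphism with kernel $N_{j,k+1}$, and $N_{i,j,k}$ is the preimage of
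the $i$-th summand. This proves (1).

If $g\in N_{j,k}$ then $g-1$ induces a map $V(i)/V(i+1)\to V(i+j)/V(i+j+1)$,
and (\ref{act}) gives
$$
(g-1)\,a_{i,k}(c)\equiv a_{i+j,0}\big(\Theta^{(k)}_{i+j,i}\,c\big)
\pmod{V(i+j+1)} .
$$
Thus $g-1$ sends $S^i_k$ into $S^{i+j}_0$, with matrix $\Theta^{(k)}_{i+j,i}$.
This gives the isomorphism in (2). It is equivariant because
$hgh^{-1}-1=h(g-1)h^{-1}$.

Since $G$ acts on each $S^l_d$ through the block $\Theta_{ll}$, the action is
as stated in (3). The span of $\GL_n(F)$ is an algebra containing 1 and the
off-diagonal matrix units, so it is all of $F^{n\times n}$. A submodule of
$F^{m_{i+j}\times m_i}$ is therefore stable under left and right
multiplication by arbitrary square matrices. If it is non-zero, it contains
every matrix unit. This proves (3).

The refined series is central because $N$ acts trivially on its factors. The
pair $(i,j)$ occurs once for each $k$ with $0\le k\le s_i-s_{i+j}$.
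\end{pf}

\begin{note}
Theorem \ref{main} contains \cite[Theorems 6.19 and 6.22]{Sz}. Our $M_k$,
$N_{j,k}$, $N_{i,j,k}$ and $S^i_k$ are written there as $M_{2k-1}$,
$N_{j,2k-1}$, $N_{i,j,2k-1}$ and $S^i_{2k+1}$. We have corrected misprints in
the range of $j$, the denominator of the factors and the multiplicity, as well
as the sum printed for the intersection defining $V_\infty$. Two further points
in that statement need care. First, $G$ acts on a factor through
$E_{i+j}\times E_i$, but this action need not be faithful, since pairs of equal
scalars act trivially. Second, multiplicities are counted by pairs $(i,j)$:
over the field with two elements $\GL_1(F)$ is trivial, and different pairs
may give isomorphic modules.
\end{note}

\section{The unipotent group $K$}

\begin{thm}\label{K}
The group $K$ is unipotent and has $G[\VI]$ in its center. The groups $G[\VI]$
and $K/G[\VI]$ are $F$-vector spaces of dimensions $m\dim(V/\VI)$ and
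$m\dim W$. Thus $K$ has class $\le2$ and
$$
\dim K=m\dim(V/V_\infty).
$$
\end{thm}

\begin{pf}
By the proof of Theorem \ref{split}, $K$ consists of the isometries of the
form
$$
(X,Y,Z)=\begin{pmatrix}1&X&Z\\0&1&Y\\0&0&1\end{pmatrix}
$$
relative to $V=A\oplus W\oplus B$. In particular it is unipotent. Any such
matrix preserves the form on $A\times V$, $V\times A$ and $W\times W$. By
(\ref{form}), it does so on the remaining pairs of summands if and only if
\begin{equation}\label{lin}
(Xw)(b)=-\la Yb,w\ra,\qquad(Xw)(xb)=-\la w,Yb\ra,
\end{equation}
\begin{equation}\label{quad}
(Zb_1)(xb_2)+(Zb_2)(b_1)=-\la Yb_1,Yb_2\ra
\end{equation}
for all $w\in W$ and $b,b_1,b_2\in B$.

The linear system (\ref{lin}) splits into $m$ systems in disjoint sets of
unknowns, one for each unit row $\epsilon$. Let the block of $\epsilon$ have
size $2s+1$. Its unknowns are the functionals
$\lambda_k:w\mapsto(Xw)(x^k\epsilon)$, $0\le k\le s$, and the vectors
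$w_k=Y(x^{k-1}\epsilon)$, $1\le k\le s$. Its equations are
$$
\lambda_{k-1}=-\la w_k,\cdot\,\ra,\qquad\lambda_k=-\la\,\cdot,w_k\ra
\qquad(1\le k\le s).
$$
If $s=0$ then $\lambda_0\in W^*$ is arbitrary. If $s\ge1$ then eliminating the
$\lambda_k$ leaves the equations of Lemma \ref{chain}. So the solutions
$(X,Y)$ of (\ref{lin}) form a vector space of dimension $m\dim W$.

For any $Y$, apply Lemma \ref{rec} to $\zeta(b,f)=(Zb)(f)$. It shows that the
solutions $Z$ of (\ref{quad}) are parametrized by the bilinear maps
$B\times C\to F$, which form a space of dimension $m\dim B=m\dim(V/\VI)$. The
recursion makes $Z$ a polynomial function of this parameter and of $Y$. Hence
$\dim K=m(\dim W+\dim B)=m\dim(V/V_\infty)$.

The subgroup $G[\VI]$ of $K$ is defined by $X=0$. In that case (\ref{lin})
puts every $Yb$ in $L_0\cap R_0\cap W=0$, so $Y=0$ too. The remaining
assertions now follow from the product rule
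$$
(X,Y,Z)(X',Y',Z')=(X+X',\,Y+Y',\,Z+Z'+XY'),
$$
which shows that the elements $(0,0,Z)$ are central and that $(X,Y)$ is
additive.
\end{pf}

This completes the proof of the structure theorem. The same parameters also
give the factors of the $FG$-module $G[\VI]$ found in
\cite[Theorems 10.11 and 10.18]{Sz}.

\begin{thm}
The $FG$-module $G[\VI]$ has a series of submodules with $s_i$ factors
$F^{m_i\times m_j}$ for each ordered pair $1\le i,j\le t$. On such a factor
$g$ acts by $T\mapsto\Theta_{ii}T\,\Theta_{jj}^\top$, where $\Theta=\Theta(g)$.
The factors with $i\ne j$ are irreducible.
\end{thm}

\begin{pf}
Identify $G[\VI]$ with the space of solutions $\zeta$ in Lemma \ref{rec} for
$\psi=0$. The groups $K$, $G(V_\even)$ and $G(V_\ndeg)$ centralize it. By
(\ref{hh}), an element of $H$ sends $\zeta$ to
$(b,f)\mapsto\zeta(b\Theta,f\Theta)$.

Let $P_i$, $B_i$, $C_i$ be the parts of $P$, $B$, $C$ supported on the $i$-th
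group of coordinates. Let $D_n$ consist of the solutions that vanish on
$B_i\times P_j$ whenever $i+j<n$. As $\Theta$ is block lower triangular, $D_n$
is a submodule and $U$ acts trivially on $D_n/D_{n+1}$. The recursion links
values on $B_i\times P_j$ only to values on $B_j\times P_i$. Hence restriction
identifies $D_n/D_{n+1}$, as an $E$-module, with the direct sum over $i+j=n$
of the spaces of bilinear maps $B_i\times C_j\to F$. Now decompose
$B_i=\bigoplus_{0\le k<s_i}x^kC_i$ and take Gram matrices. Irreducibility for
$i\ne j$ follows as in Theorem \ref{main}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ACS} S. R. Ahmadi, M. Chaktoura and F. Szechtman, Reductivity of the
Lie algebra of a bilinear form, arXiv:1308.4617.

\bibitem{DD} F. De Ter\'an and F. M. Dopico, The solution of the equation
$XA+AX^T=0$ and its application to the theory of orbits, {\em Linear Algebra
Appl.} 434 (2011), 44--67.

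\bibitem{Dj} D. \v Z. \DJ okovi\'c, Structure of isometry group of bilinear
spaces, {\em Linear Algebra Appl.} 416 (2006), 414--436.

\bibitem{DS} D. \v Z. \DJ okovi\'c and F. Szechtman, Characterization of
bilinear spaces with unimodular isometry group, {\em Proc. Amer. Math. Soc.}
133 (2005), 2853--2863.

\bibitem{EJ} A. Edelman and S. Jeong, On the structure of the solutions to the
matrix equation $G^*JG=J$, arXiv:2112.07152.

\bibitem{FW} P. A. Fuhrmann and J. C. Willems, Factorization indices at
infinity for rational matrix functions, {\em Integral Equations Operator
Theory} 2 (1979), 287--301.

\bibitem{Ga} P. Gabriel, Appendix: degenerate bilinear forms, {\em J. Algebra}
31 (1974), 67--72.

\bibitem{Ku} A. Kuznetsov, The odd biisotropic symplectic Grassmannian
$\mathrm{S_2Gr}(3,7)$, arXiv:2611.07079.

\bibitem{MS} H. Mukherjee and G. Sachdeva, On the linear algebraic monoids
associated to congruence of matrices, arXiv:2305.13958.

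\bibitem{Sz} F. Szechtman, Structure of the group preserving a bilinear form,
{\em Electron. J. Linear Algebra} 13 (2005), 197--239. Results are numbered as
in arXiv:1306.4285.

\bibitem{Za} I. Zakharevich, Kronecker webs, bihamiltonian structures, and the
method of argument translation, arXiv:math/9908034.

\end{thebibliography}

\end{document}
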